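# Weak spin turbulence in ferromagnetic quantum fluids: the −7/3 law holds in three dimensions and fails in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies weak spin turbulence in a ferromagnetic spin-1 Bose–Einstein condensate. The existing theory neglects the superflow and predicts a $k^{-7/3}$ spin spectrum in both two and three dimensions. We calculate the resonant four-magnon amplitude of the full Gross–Pitaevskii model exactly and find that its leading long-wave term vanishes in two dimensions. The planar cascade spectra are therefore $k^{-11/3}$ and $k^{-3}$, while $k^{-7/3}$ and $k^{-5/3}$ survive in three dimensions. For all four spectra we prove locality, determine the flux direction and give the Kolmogorov constant as an explicit integral. In the planar incompressible limit we obtain the six-magnon amplitude in closed form and prove that $k^{-9/5}$ is a local stationary spectrum.

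## 1. Introduction

A Bose–Einstein condensate (BEC) of atoms with spin can be a superfluid and a magnet at once. When it is driven far from equilibrium, its spin density becomes disordered over many scales. This state is called *spin turbulence* (ST). Its best known statistical law, reviewed by Tsubota [1], is the spectrum $E_s(k)\propto k^{-7/3}$ of the spin-dependent interaction energy, found by scaling analysis and simulation [2]. A compatible exponent has recently been measured [3].

When the spins stay close to a common direction, ST consists of weakly interacting spin waves, or *magnons*, and its spectrum can be calculated from a kinetic equation. Fujimoto and Tsubota [4] did this after dropping the coupling of the spin to the density and the superflow. We keep these couplings. They turn out to be as large as the terms retained before, however weak the waves are, and in two dimensions they change the exponents.

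| Theory | Long-wave four-magnon amplitude | $E_s$, direct cascade | $E_s$, inverse cascade |
|---|---|---|---|
| Ref. [4], $d=2,3$ | $-\mathbf k_1\cdot\mathbf k_2$ | $k^{-7/3}$ | $k^{-5/3}$ |
| This work, $d=3$ | $h^2$ | $k^{-7/3}$ | $k^{-5/3}$ |
| This work, $d=2$ | of order $k^4$ | $k^{-11/3}$ | $k^{-3}$ |

Here $h$ is the distance from the origin to the plane through the four resonant wave vectors.

The amplitudes below are exact coefficients of the expansion in wave amplitude. The statements on spectra concern the standard kinetic equations of weak turbulence [5,6], whose statistical closure we assume.

Section 2 introduces the model and earlier work. Section 3 contains the results and their derivations. Section 4 discusses their range of validity and what remains open.

## 2. Basics of spin-wave turbulence

### 2.1. The spinor Gross–Pitaevskii (GP) model

Consider a uniform spin-1 BEC of density $\bar n$ in zero magnetic field, with interaction constants $c_0$ and $c_1<0$ [7,8]. We set $\hbar=2M=1$, measure the wave functions in units of $\sqrt{\bar n}$, and write $g=(c_0+c_1)\bar n>0$ and $\gamma=-c_1\bar n$. The spin density obeys $|\mathbf s|^2=\rho^2-|\psi_0^2-2\psi_1\psi_{-1}|^2$, where $\rho=\sum_m|\psi_m|^2$. After removal of the chemical potential, the GP equations are

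$$
\begin{aligned}
(i\partial_t+\nabla^2)\psi_{\pm1}&=P\psi_{\pm1}-\Lambda\psi_{\mp1}^*, & P&=g(\rho-1),\\
(i\partial_t+\nabla^2)\psi_0&=P\psi_0+\Lambda\psi_0^*, & \Lambda&=\gamma(\psi_0^2-2\psi_1\psi_{-1}).
\end{aligned}\tag{1}
$$

The ground state $(1,0,0)$ supports phonons of frequency $k\sqrt{k^2+2g}$ in $\psi_1$, magnons of frequency $\omega=k^2$ in $\psi_0$, and a gapped mode of frequency $k^2+2\gamma$ in $\psi_{-1}$.

Put $k_s^2=\min(\gamma,g/2)$. A magnon with $k<k_s$ is slower than sound, so it cannot emit phonons. Two such magnons have too little energy to create the gapped mode. Since the magnetization is conserved, the only resonant process of at most four waves in a gas of these magnons is their $2\leftrightarrow2$ scattering.

To first order $s_x+is_y=\sqrt2\,\psi_0$. With the normalization $\langle|\psi_0|^2\rangle=\int n_{\mathbf k}\,d^dk$, an isotropic magnon distribution gives

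$$E_s(k)\propto k^{d-1}n_k .\tag{2}$$

### 2.2. Brief research history

The cascade spectra of magnons obeying the Landau–Lifshitz (LL) equation were found by Lutovinov and Chechetkin [9]. Later studies of this problem include [10,11]. Fujimoto and Tsubota [4] applied these spectra to condensates by reducing (1) to the LL equation. They described the reduction as a speculation and observed numerically that the omitted terms were not always small.

Lamacraft [12] had shown that the long-wave limit of (1) contains an incompressible superflow, whose vorticity is fixed by the Mermin–Ho relation. To our knowledge, its effect on resonant magnon scattering and on the cascades has not been calculated.

The cancellation found below has a precedent in one-dimensional deep-water waves [13]. For scalar condensates, locality and Kolmogorov constants were studied in [14].

### 2.3. Kinetic model

For a scattering process, let $[f]$ be the sum of $f$ over the incoming waves minus its sum over the outgoing waves. Let $d\mu=\delta([\mathbf k])\,\delta([k^2])\prod_j d^dk_j$. The four-wave kinetic equation with amplitude $T$ has the weak form [5,6,15]

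$$
\frac{d}{dt}\int\varphi(k^2)\,n_k\,d^dk=I(\varphi)\equiv\pi\int d\mu\;T^2\,n_1n_2n_3n_4\,[1/n]\,[\varphi].\tag{3}
$$

We use smooth test functions $\varphi(\omega)$ for which $\varphi''$ has compact support in $(0,\infty)$.

A spectrum is *local* if the integral converges absolutely for all such $\varphi$. It is *stationary* if $I(\varphi)=0$ whenever $\varphi$ itself has compact support in $(0,\infty)$. Its fluxes towards large $k$ are then $-I(\varphi)$, where $\varphi$ vanishes at large $\omega$ and, near zero, equals $\omega$ for the energy or $1$ for the wave action. We write $X\lesssim Y$ when $X$ is at most a constant times $Y$.

## 3. Magnon interactions and spin spectra

### 3.1. Four-wave turbulence

#### 3.1.1. The exact amplitude

Put $\mathbf a=\mathbf k_1-\mathbf k_3$ and $\mathbf b=\mathbf k_2-\mathbf k_3$, both nonzero. The resonance conditions are $\mathbf k_4=\mathbf k_3+\mathbf a+\mathbf b$ and $\mathbf a\cdot\mathbf b=0$, so the wave vectors form a rectangle. With axes along $\mathbf a$ and $\mathbf b$,

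$$\mathbf k_3=(x,y,h),\quad \mathbf k_1=(x',y,h),\quad \mathbf k_2=(x,y',h),\quad \mathbf k_4=(x',y',h),$$

where $h=0$ in two dimensions. Define

$$\alpha=xx',\qquad\beta=yy',\qquad\zeta=\mathbf k_1\cdot\mathbf k_2=\alpha+\beta+h^2 .$$

**Result 1.** *For wave numbers below $k_s$, the resonant four-magnon amplitude of (1) is*

$$T=h^2-\frac{\zeta^2}{\gamma+\zeta}-\frac{2\alpha^2}{g-2\alpha}-\frac{2\beta^2}{g-2\beta}.\tag{4}$$

To derive this, take $\psi_0=u_1+u_2+u_3$ at first order, with $u_j\propto e^{i\mathbf k_j\cdot\mathbf r-ik_j^2t}$. By definition, the third-order source in the equation for $\psi_0$ contains the resonant term $2Tu_1u_2u_3^*$. Writing $\psi_1=1+\chi$, the second-order equations are

$$
\begin{aligned}
(i\partial_t+\nabla^2)\chi&=P=g(\chi+\chi^*+|\psi_0|^2),\\
(i\partial_t+\nabla^2)\psi_{-1}&=-\Lambda=-\gamma(\psi_0^2-2\psi_{-1}).
\end{aligned}
$$

Let $P_{13}$ be the coefficient of $u_1u_3^*$ in the real field $P$. The corresponding coefficients in $\chi$ and $\chi^*$ are $P_{13}/(2\mathbf a\cdot\mathbf k_3)$ and $-P_{13}/(2\mathbf a\cdot\mathbf k_1)$. Their sum is $P_{13}/2\alpha$. Hence $P_{13}=g(1+P_{13}/2\alpha)$, and the same argument applies to $u_2u_3^*$:

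$$P_{13}=-\frac{2\alpha g}{g-2\alpha},\qquad P_{23}=-\frac{2\beta g}{g-2\beta}.$$

If $\Lambda_{12}$ is the coefficient of $u_1u_2$ in $\Lambda$, the coefficient in $\psi_{-1}$ is $\Lambda_{12}/2\zeta$. Thus $\Lambda_{12}=\gamma(2-\Lambda_{12}/\zeta)$, which gives $\Lambda_{12}=2\gamma\zeta/(\gamma+\zeta)$. These expressions extend by continuity to vanishing $\alpha$, $\beta$ or $\zeta$, and their denominators are positive below $k_s$.

Finally, $2T=P_{13}+P_{23}+\Lambda_{12}$. Using $\zeta-\alpha-\beta=h^2$, we obtain (4).

For $k\ll k_s$ the leading terms are

$$
T=h^2\quad(d=3),\qquad\qquad T=-\frac{(\alpha+\beta)^2}{\gamma}-\frac{2(\alpha^2+\beta^2)}{g}\quad(d=2).\tag{5}
$$

In the same normalization the LL amplitude is $-\zeta$ [4]. The omitted couplings add $\zeta+h^2$, which is of the same order and cancels the LL term in a plane. We use (5) in the rest of Section 3.1.

#### 3.1.2. Isotropic kernels

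By symmetry we may take $\mathbf k_3$ to be the shortest wave vector and multiply by four. Write

$$\omega_3=\omega,\quad\omega_1=\omega+A,\quad\omega_2=\omega+B,\quad\omega_4=\omega+A+B,\qquad A,B>0.$$

Then $x'=\sqrt{x^2+A}$ and $|\mathbf a|=x'-x$, and likewise for $y'$ and $|\mathbf b|$. Integration over the angles turns $T^2d\mu$ into $U_d\,d\omega\,dA\,dB$, which defines the kernel $U_d$.

In three dimensions, integrating $\delta(2\mathbf a\cdot\mathbf b)$ over the directions of $\mathbf a$ and $\mathbf b$ gives

$$
d\mu\to4\pi^2|\mathbf a||\mathbf b|\,d|\mathbf a|\,d|\mathbf b|\,d^3k_3
=\pi^2\Big(1-\frac x{x'}\Big)\Big(1-\frac y{y'}\Big)dA\,dB\,d^3k_3 .\tag{6}
$$

Since $T^2=h^4$, the terms odd in $x$ or $y$ drop out. The spherical average of $h^4$ is $\omega^2/5$. In two dimensions the corresponding measure is $2\pi\,d|\mathbf a|\,d|\mathbf b|\,d^2k_3$. We find

$$
U_3=\frac{8\pi^3}{5}\,\omega^{5/2},\qquad
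U_2=\pi\int_0^{2\pi}\frac{T^2}{x'y'}\,d\phi ,\tag{7}
$$

where $(x,y)=\sqrt\omega\,(\cos\phi,\sin\phi)$ in $U_2$. These kernels are homogeneous of degrees $5/2$ and $3$ in the frequencies.

#### 3.1.3. Spectra, locality and fluxes

Let $n_k=Ck^{-\nu}$. Put $\eta=(3\nu-11)/2$ for $d=3$ and $\eta=(3\nu-12)/2$ for $d=2$. Define the positive quantities

$$
M_p=\int_0^A\!\!\int_0^B(\omega+r+r')^{p-2}\,dr'\,dr,\qquad
J_d(\nu)=\iint_{\substack{A,B>0\\A+B<1}}\frac{U_d\,M_{\nu/2}\,M_\eta}{(\omega_1\omega_2\omega_3)^{\nu/2}}\,dA\,dB,\tag{8}
$$

with $\omega=1-A-B$ in the last integral.

**Result 2.** *The following spectra are local stationary solutions of (3) with the amplitudes (5).*

| $d$ | $\nu$ | $E_s(k)$ | Flux |
|---|---|---|---|
| 3 | $13/3$ | $k^{-7/3}$ | energy, towards large $k$ |
| 3 | $11/3$ | $k^{-5/3}$ | action, towards small $k$ |
| 2 | $14/3$ | $k^{-11/3}$ | energy, towards large $k$ |
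| 2 | $4$ | $k^{-3}$ | action, towards small $k$ |

*If $\epsilon$ is the magnitude of the flux, then*

$$C=\left(\frac{4\epsilon}{\pi\nu(\nu-2)J_d(\nu)}\right)^{1/3}.\tag{9}$$

*In two dimensions the spectrum $E_s\propto k^{-7/3}$, that is $\nu=10/3$, is local but not stationary.*

The starting point is the identity

$$[f]=-\int_0^A\!\!\int_0^B f''(\omega+r+r')\,dr'\,dr .$$

Apply it to $f=\omega^{\nu/2}$ and to $\varphi$, and rescale all frequencies by $\omega_4$. The integral over $\omega_4$ factorizes, leaving

$$
I(\varphi)=\frac\pi4\,C^3\,\nu(\nu-2)\,J_d(\nu)\int_0^\infty\lambda^{1-\eta}\varphi''(\lambda)\,d\lambda .\tag{10}
$$

The same calculation with $|\varphi''|$ bounds the integral of the absolute value. Locality therefore follows from $J_d<\infty$.

To check this, assume $A\le B$ by symmetry, so that $\omega_2\ge1/2$, and put $L=\ln(1/\omega)$. Integration over $r'$ gives $M_{\nu/2}\lesssim AB$ for $\nu>2$, and

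$$M_1\le AL,\qquad M_0=\ln\frac{\omega_1\omega_2}{\omega}\le L,\qquad M_{-1}\le\frac L\omega .$$

In two dimensions $\sqrt A\le x'\le1$, $\sqrt B\le y'\le1$ and $|T|\lesssim\omega$. Hence $U_2\lesssim\omega^2/\sqrt{AB}$. In every case the integrand of $J_d$ is $\lesssim L\,\omega^p(\omega+A)^q$, with the following exponents.

| $(d,\nu)$ | $(3,13/3)$ | $(3,11/3)$ | $(2,14/3)$ | $(2,4)$ | $(2,10/3)$ |
|---|---|---|---|---|---|
| $\eta$ | $1$ | $0$ | $1$ | $0$ | $-1$ |
| $p$ | $1/3$ | $2/3$ | $-1/3$ | $0$ | $-2/3$ |
| $q$ | $-1/6$ | $-5/6$ | $-5/6$ | $-3/2$ | $-7/6$ |

Each column has $p>-1$ and $p+q>-2$. The integral over $\omega$ and $A$ converges, so $0<J_d<\infty$.

For compactly supported $\varphi$, the last integral in (10) equals $\eta(\eta-1)\int\lambda^{-1-\eta}\varphi\,d\lambda$. It vanishes identically for $\eta=0$ and $1$, but not for $\eta=-1$. For the energy test function and $\eta=1$ it equals $-1$. For the action test function and $\eta=0$ it equals $+1$. This proves the flux directions and (9).

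Although the three-dimensional exponents are the known ones [4,9], the constants change. Averaging the LL value $T^2=\zeta^2$ with the weight in (6) gives

$$\big\langle x^2A+y^2B+(x^2+y^2-h^2)^2\big\rangle=\tfrac13\omega(A+B)+\tfrac7{15}\omega^2$$

in place of $\omega^2/5$. At a given spectral amplitude, the LL approximation thus overestimates both fluxes by a factor greater than $7/3$.

### 3.2. Six-wave turbulence in two dimensions

In the incompressible limit $g,\gamma\to\infty$, the planar amplitude (4) vanishes entirely. We now find the leading interaction in this limit.

#### 3.2.1. The incompressible model

Following Lamacraft [12], we restrict the wave function to

$$\psi=e^{i\theta}\big(1-N,\ \sqrt{2(1-N)}\,w,\ w^2\big),\qquad N=|w|^2 .$$

Put $\mathbf j=\mathrm{Im}(w^*\nabla w)$. The superflow energy density is $|\nabla\theta+2\mathbf j|^2$, and eliminating $\theta$ leaves only the divergence-free part $\mathbf j_T$ of $\mathbf j$. After dividing the Lagrangian by two, we have $i\partial_tw=\delta H/\delta w^*$ with

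$$
H=\int\Big(|\nabla w|^2+\frac{|\nabla N|^2}{4(1-N)}-|\mathbf j|^2+2|\mathbf j_T|^2\Big)\,d^2r .\tag{11}
$$

Without its last term, this is the LL Hamiltonian.

From now on planar wave vectors are complex numbers. Thus $ab$ is a complex product, while $a\cdot b=\mathrm{Re}(a\bar b)$. For $k_1+k_2=k_3+k_4=Q$, not necessarily resonant, put $a=k_1-k_3$ and $b=k_2-k_3$. Then $ab=k_1k_2-k_3k_4$, and we define

$$
G(k_1,k_2;k_3)=\frac{k_1k_2+k_3k_4}{ab}=\frac{2k_1k_2}{ab}-1=\frac{2k_3k_4}{ab}+1 .\tag{12}
$$

Let $V_4$ and $V_6$ be the fourth and sixth derivatives of $H$ with respect to the wave amplitudes. For vectors $X$ and $Y$, the product of their components along $a$ minus the product of those across $a$ is $\mathrm{Re}(XY\bar a/a)$. Therefore

$$
V_4=\tfrac12\Big\{|a|^2+|b|^2-\mathrm{Re}\Big((Q^2-b^2)\frac{\bar a}a+(Q^2-a^2)\frac{\bar b}b\Big)\Big\}
=-2(a\cdot b)\,\mathrm{Re}\,G .\tag{13}
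$$

Here we used $Q^2-a^2-b^2=2(k_1k_2+k_3k_4)$ and

$$(a\cdot b)\,G=\tfrac12\Big(\frac{\bar a}a+\frac{\bar b}b\Big)(k_1k_2+k_3k_4).\tag{14}$$

The vertex (13) vanishes at resonance, which confirms the cancellation in Result 1 independently.

#### 3.2.2. The six-magnon amplitude

Consider a resonant process $k_1,k_2,k_3\to p_1,p_2,p_3$, with total momentum $Q$ and total frequency $\Omega$. It has nine channels $(m,l)$, in each of which two quartic vertices exchange a virtual magnon. Write $\{i,j,m\}=\{r,s,l\}=\{1,2,3\}$. The virtual wave vector is $K=k_i+k_j-p_l=p_r+p_s-k_m$. Set

$$G_{ml}=G(k_i,k_j;p_l),\qquad G'_{ml}=G(p_r,p_s;k_m),$$

$$\sigma_{ml}=(k_i-p_l)\cdot(k_j-p_l)=(p_r-k_m)\cdot(p_s-k_m).$$

The last equality is the frequency resonance.

**Result 3.** *The resonant six-magnon amplitude of (11), normalized like $V_6$, is*

$$W=-2\sum_{m,l=1}^3\sigma_{ml}\;\mathrm{Im}\,G_{ml}\;\mathrm{Im}\,G'_{ml},\tag{15}$$

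*and it does not vanish identically.*

The sextic term $\frac14\int N|\nabla N|^2$ gives $V_6=\frac12\sum_{m,l}|k_m-p_l|^2=3\Omega-|Q|^2$. The frequency denominator in channel $(m,l)$ is $|k_i|^2+|k_j|^2-|p_l|^2-|K|^2=-2\sigma_{ml}$. By (13),

$$W=V_6-2\sum\sigma_{ml}\,\mathrm{Re}\,G_{ml}\,\mathrm{Re}\,G'_{ml}.$$

Equation (15) then follows by taking the real part of the identity

$$F\equiv\sum\sigma_{ml}\,G_{ml}\,G'_{ml}=\tfrac12V_6 .\tag{16}$$

This identity is suggested by the integrable LL-type equation of Ref. [16], and we prove it directly.

Add a common complex number $z$ to all six wave vectors. The resonance, $V_6$, the $\sigma_{ml}$ and the denominators in (12) are unchanged. Hence $F$ is a polynomial of degree at most four in $z$. For generic wave vectors it suffices to verify (16) at the six values of $z$ that make one of them zero. By symmetry we take $k_3=0$.

Then $G_{1l}=G_{2l}=-1$ and $G'_{3l}=1$, so

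$$F=\sum_l\sigma_{3l}G_{3l}-\sum_{m=1,2}\sum_l\sigma_{ml}G'_{ml}.$$

Use (14) and collect the coefficient of $(\bar k_m-\bar p_l)/(k_m-p_l)$ for $m=1,2$. Since $k_1k_2=k_m(Q-k_m)$, this coefficient is

$$\tfrac12\Big\{k_1k_2+p_l(Q-p_l)-\sum_{r\ne l}\big(p_lp_r+k_m(p_l+p_r-k_m)\big)\Big\}=\tfrac12k_m(k_m-p_l).$$

Thus $F=\frac12\sum_{m,l}k_m(\bar k_m-\bar p_l)=\frac12(3\Omega-|Q|^2)$, which proves (16).

To see that $W\not\equiv0$, let the $k_j$ be the cube roots of unity and let $p_j=-k_j$. In the three channels with $p_l=-k_m$ we have $G=G'=1$. In the other six we have $\sigma=1$ and $G'=\bar G=e^{\pm2\pi i/3}$. Hence $W=9$.

#### 3.2.3. The −9/5 spectrum

In this subsection $n_k$ is the spectrum of $w$. Applied to the sextic interaction, the kinetic closure gives two terms of order $n^5$:

$$
I(\varphi)=\frac{\pi}{36}\int d\mu\,W^2\prod_{j=1}^6n_j\,[1/n][\varphi]
+\frac\pi4\int d\mu\,\widetilde V^2\prod_{j=1}^4n_j\,[1/n][\varphi].\tag{17}
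$$

The second term describes four-wave scattering induced by a spectator magnon, with

$$\widetilde V=\int n_q\,W(k_1,k_2,q;\,p_1,p_2,q)\,d^2q .$$

The forward limit of $W$ depends on the direction of the spectator's vanishing momentum transfer. For an isotropic gas we define it as the average over that direction. The angular integration over $q$ is done before the radial one.

**Result 4.** *The spectrum $n_k=Ck^{-14/5}$, that is $E_s\propto k^{-9/5}$, is local and stationary for each term of (17).*

*Bounds on the amplitudes.* Scale the wave vectors so that the largest external modulus is of order one. In a given channel, let $a,b$ and $a',b'$ be the differences entering $G$ and $G'$, and put $D=\max(|ab|,|a'b'|)$. Equation (12) gives $|\mathrm{Im}\,G|^2\le4|k_1k_2k_3k_4|/|ab|^2$ at each vertex. Also $|\sigma|\le\min(|ab|,|a'b'|)$. Therefore

$$
|\sigma\,\mathrm{Im}\,G\,\mathrm{Im}\,G'|\le\frac{4|K|}{D}\prod_{j=1}^3|k_jp_j|^{1/2}.\tag{18}
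$$

For a resonant quartet with largest modulus one, put $R=|k_1k_2p_1p_2|^{1/2}$ and let $\Delta$ be the area of its rectangle. We claim that

$$|\widetilde V|\lesssim R/\Delta .\tag{19}$$

In four channels both spectator legs meet at one vertex, and the other vertex is independent of $q$. By (14), the direction average at the first vertex is $\mathrm{Im}\{kq(\bar k-\bar q)/(k-q)\}$, where $k$ belongs to the quartet. This is odd under reflection of $q$ in the line through $k$, so these channels contribute nothing.

In the other five channels $|ab-a'b'|=\Delta$, so $D\ge\Delta/2$. For $|q|\le2$, (18) bounds them by a constant times $|q|R/\Delta$, which is integrable against $|q|^{-14/5}$.

For $|q|>2$, channel $(3,3)$ is $O(R^2)$ by (12). In channel $(2,2)$, put $c=k_1-p_2=p_1-k_2$. Then

$$\tfrac12\mathrm{Im}\,G=\mathrm{Im}\frac{k_1}{c}+\mathrm{Im}\frac{k_1p_2}{c(q-p_2)},\qquad
\Big|\mathrm{Im}\frac{k_1}c\Big|=\Big|\mathrm{Im}\frac{p_2}c\Big|\le\frac{|k_1p_2|^{1/2}}{|c|},$$

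and likewise for $G'$. Consequently

$$\sigma\,\mathrm{Im}\,G\,\mathrm{Im}\,G'=4(c\cdot q)\,\mathrm{Im}\frac{k_1}c\,\mathrm{Im}\frac{p_1}c+O(R/|c|).$$

The first term has zero angular average. The remainder is $O(R/\Delta)$ and is integrable against $|q|^{-14/5}$ at infinity. The other three channels follow by symmetry, which proves (19).

*Integration over the scale.* The amplitudes $W$ and $\widetilde V$ are homogeneous of degrees $2$ and $6/5$. In both terms of (17), the common scale $\lambda$ of the wave vectors therefore enters through

$$\int_0^\infty\lambda^{-3}\,[\varphi(\lambda^2|k|^2)]\,d\lambda .\tag{20}$$

For compactly supported $\varphi$ this is proportional to $[|k|^2]=0$. Stationarity thus follows from absolute convergence, which we now prove.

In any channel, $[f]$ is the difference of two second differences of $f$, taken over parallelograms with sides $a,b$ and $a',b'$. So $|[f]|\lesssim D$ if $f$ has bounded second derivatives. The bracket in (20) is then $\lesssim\min(1,\lambda^2D)$, and it vanishes for small $\lambda$. The absolute version of (20) is therefore $\lesssim D(1+|\ln D|)\lesssim D^{19/20}$.

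Let $\kappa$ be the third largest external modulus. When $\kappa$ is small, the two largest wave vectors lie on opposite sides of the process and their frequencies differ by $O(\kappa^2)$. Hence

$$\big|[|k|^{14/5}]\big|\lesssim\min(D,\kappa^2)\le D^{1/10}\kappa^{9/5}.$$

The same two bounds hold for quartets, with $D$ replaced by $\Delta$.

*The four-wave term.* The two largest moduli of a quartet are bounded below. By (19), the integrand is $\lesssim|z|^{-9/5}|ab|^{-19/20}$, where $z$ is the shortest wave vector and $a,b$ are the sides of the rectangle. This is integrable against $d^2z\,d|a|\,d|b|$ on bounded sets.

*The six-wave term.* It suffices to treat the square of each channel separately. By (18), the integrand is

$$\lesssim|K|^2\,\kappa^{9/5}D^{-19/20}\prod_j|k_jp_j|^{-9/5},$$

and the measure is $\frac12\delta(a\cdot b-a'\cdot b')\,d^2K\,d^2a\,d^2b\,d^2a'\,d^2b'$ on a bounded set.

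Each vertex has three external legs. Let $\kappa_0$ and $\kappa_0'$ be their middle moduli, and assume $\kappa_0'\le\kappa_0$ by symmetry. Two of the three largest legs share a vertex, so $\kappa\le\kappa_0$. The largest primed leg is at most $|K|+2\kappa'_0$, hence at most five times the largest unprimed leg. The latter is therefore bounded below.

It follows that the unprimed factors, together with $\kappa^{9/5}D^{-19/20}$, are $\lesssim|z|^{-9/5}|ab|^{-19/20}$, where $z$ is one of $K-a$, $K-b$ and $K-a-b$. The primed factors integrate to a threefold convolution of $|k|^{-9/5}$. This is proportional to $|K|^{-7/5}$, so its product with $|K|^2$ is bounded. It remains to show that, on bounded sets,

$$\int d^2K\,\sup_\sigma\int\delta(a\cdot b-\sigma)\,|z|^{-9/5}|ab|^{-19/20}\,d^2a\,d^2b<\infty .\tag{21}$$

If $z=K-a$, integrate over $b$ along the line $a\cdot b=\sigma$. Uniformly in $\sigma$, this leaves at most a constant times $|K-a|^{-9/5}|a|^{-39/20}$, which is integrable in $K$ and $a$. The case $z=K-b$ is the same.

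If $z=K-c$ with $c=a+b$, write $a=c/2+r$ and $b=c/2-r$. The delta function fixes $|r|$ and leaves $\frac12d\phi$, where $\phi$ is the angle between $r$ and $c$. Moreover,

$$|ab|=|c^2/4-r^2|\ge\tfrac14|c|^2|\sin2\phi| .$$

The angular integration leaves at most a constant times $|K-c|^{-9/5}|c|^{-19/10}$, which is integrable in $K$ and $c$. This proves (21) and Result 4.

## 4. Where can the −7/3 law be expected?

### 4.1. Relation to simulations and experiment

For weak magnons with $k\ll k_s$, the $-7/3$ law is a local direct cascade in three dimensions. In two dimensions it is not a stationary solution of the kinetic equation.

This does not contradict the reported spectra. The simulations reviewed in [1,2] concern strongly disordered spins, and the experiment [3] uses a driven antiferromagnetic condensate. The planar simulations of [4] have $k_s\xi\simeq0.22$, where $\xi$ is the coherence length. They show the $-7/3$ slope at $1\lesssim k\xi\lesssim3$ and the $-5/3$ slope at $0.15\lesssim k\xi\lesssim0.6$. Neither interval lies in the range $k\ll k_s$. Our results imply that these planar slopes need an explanation other than the long-wave four-magnon cascade.

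### 4.2. Competition between the two planar spectra

The following is only an order-of-magnitude estimate. Let $N_k=k^2n_k$ be the magnon fraction at scale $k$. The four-wave collision rate is of order $k^2(k/k_s)^4N_k^2$, while the rate from (17) is of order $k^2N_k^4$.

The $-11/3$ law should therefore apply when $N_k\ll(k/k_s)^2$, which includes the weak-amplitude limit at fixed $k$. The $-9/5$ spectrum is the natural candidate when $(k/k_s)^2\ll N_k\ll1$. A planar simulation with weak forcing well below $k_s$ could test both predictions.

### 4.3. Open problems

For the four spectra of Result 2, the flux is proved to be nonzero and to have the expected direction. For the $-9/5$ spectrum we have proved only that it is finite. The six-wave integrand has no fixed sign, and we have not determined the sign of its integral. The dynamical stability of these spectra and the effect of a quadratic Zeeman shift also remain to be studied.
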